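\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\lmin}{\lambda_{\min}}

\title{The limits of adaptive estimation under right censoring for
transformation models with an unknown subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study transformation models for right censored data whose regression
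coefficients change on an unknown set of covariate values. When the set is a
half-line, Kosorok and Song proved that the nonparametric maximum likelihood
estimator of the remaining parameters is adaptive, that is, as efficient as
with a known set. We let the set range over a general class, which may grow
with $n$. If the class divides $n$ points in at most $\Pi_n$ ways, the
estimator converges at the rate $n^{-1/2}+n^{-1}\log\Pi_n$, and it is adaptive
when $\log\Pi_n=o(\sqrt n)$. We then prove lower bounds for all estimators.
For a change-plane involving $k$ out of $p$ covariates, adaptive estimation is
possible uniformly over the model if and only if $k\log(np)=o(\sqrt n)$, and
the above rate is minimax, logarithm included, for $k\le n^{1-\varrho}$ with
any fixed $\varrho>0$. For the least favorable class of Vapnik--Chervonenkis
dimension $k$, the minimax rate is $n^{-1/2}+k\log(en/k)/n$ for all
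$1\le k\le n$.
\end{abstract}

\section{Introduction}

A transformation model relates a failure time $T$ to covariates $(Z,Y)$ through
\begin{equation}\label{model}
P[T>t\mid Z,Y]=\Lambda\left(\int_0^te^{r(u)}dA(u)\right).
\end{equation}
Here $r$ is a linear predictor, $A$ is an unknown baseline, and $\Lambda$ is
known. The choices $\Lambda(u)=e^{-u}$ and $\Lambda(u)=1/(1+u)$ give
proportional hazards and proportional odds. To allow for a subgroup that
responds differently from the rest of the population, take
\begin{equation}\label{pred}
r(u)=r_{\gamma,S}(u)\equiv\beta'Z(u)+[\alpha+\eta'Z_2(u)]\ind\{Y\in S\},
\end{equation}
where $Z_2$ is a subvector of $Z$, $\gamma\equiv(\alpha,\eta,\beta)$, and $S$
is an unknown member of a known class $\cC$ of sets. We call
$\psi\equiv(\gamma,A)$ the regular parameter.

Kosorok and Song \cite{ks07}, following the work of Pons \cite{p03} on the Cox
model, treated a real $Y$ and $S=(\zeta,\infty)$. Their central result is that
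the nonparametric maximum likelihood estimator (NPMLE) locates $\zeta$ at the
rate $1/n$ and is adaptive for $\psi$: ignorance of $S$ costs nothing to first
order. Our goal is to determine how complex the subgroup can be before this
conclusion fails, and what the best rate is once it has failed.

Much of the later literature concerns change-planes, for which $S$ is a
half-space. In fixed dimension, the change-plane Cox model is studied in
\cite{wk18,dcz22,t21}, and change-plane linear regression in \cite{k22}. The
closest work in growing dimension is that of Mukherjee, Banerjee and Ritov
\cite{mbr22}. For uncensored regression with a two-valued mean, they obtain
rates of the order of the dimension over $n$, up to a logarithm, together with
sparse analogues. This anticipates the form of our upper bound. Their lower
bounds concern the hyperplane, and do not imply lower bounds for the regular
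parameters, since an estimator of $\psi$ need not estimate $S$. It may discard
subjects whose membership is doubtful, or correct for misclassification. We
know of no earlier result that locates the boundary of adaptivity.

We go beyond \cite{ks07} and these papers in three respects. First, we extend
the rate and adaptivity theorems of \cite{ks07} to general classes $\cC$,
uniformly over the model and with no smoothness conditions on the law of $Y$
(theorem~\ref{t.up}). Second, we show that the resulting rate for $\psi$ is
minimax (theorem~\ref{t.low}). Third, we show that at the critical complexity
no estimator is adaptive, even when the covariate law is known and censoring
is purely administrative (theorem~\ref{t.crit}). For half-spaces in $\re^k$,
for example,
\[
\text{an adaptive estimator exists}\iff\text{the NPMLE is adaptive}
\iff k=o(\sqrt n/\log n).
\]

The upper bound combines the approach to the NPMLE in \cite{mrv97,ks07} with
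localization arguments from classification under bounded noise \cite{mn06}.
The lower bounds use the second moment method \cite{is03} and moment matching
\cite{lns99,wy19}, along with two constructions made for this problem. One
chooses the censoring so that misclassification imitates a change in $\alpha$
exactly; it rests on the representation of competing risks in \cite{t75}. The
other conceals the misclassified subjects in thin random slabs, about $\log n$
of them for each dimension of the half-space.

Section~2 states the assumptions and section~3 defines the estimator.
Sections~4 and~5 treat consistency and the information operator. The upper
bound is in section~6 and the lower bounds are in section~7. All proofs are
collected in section~8.

\section{The data and the model assumptions}

We observe $n$ independent copies of $(V,\delta,Z,Y)$, where $V=T\wedge C$ and
$\delta=\ind\{T\le C\}$. The process $Z$ is defined on $[0,\tau]$ and has a
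fixed dimension $d$, while $Y$ takes values in a measurable space $\cY$.
Equations (\ref{model}) and (\ref{pred}) hold on $[0,\tau]$ with true values
$\gamma_0$, $A_0$ and $S_0\in\cC$, and $\gamma$ ranges over a known compact set
$\Gamma$. We assume that the indicators of the sets in $\cC$ are pointwise
limits of sequences from a countable subclass, and we use outer probability
where needed.

Let $\|f\|_v$ be the supremum of $|f|$ plus its total variation on $[0,\tau]$.
Put $G\equiv-\log\Lambda$ and $\rho(S)\equiv P[Y\in S\triangle S_0]$. For a
fixed $\kappa>0$ we assume:
\begin{itemize}
\item[A1:] $0<C\le\tau$, the times $C$ and $T$ are independent given $(Z,Y)$,
and $P[C=\tau\mid Z,Y]\ge\kappa$.
\item[A2:] $Z$ is left-continuous and $\|Z\|_v\le1/\kappa$.
\item[B1:] For all $\gamma\in\Gamma$ and $S\in\cC$,
\[
\int_0^\tau\var[r_{\gamma,S}(t)-r_{\gamma_0,S_0}(t)]\,dA_0(t)
\ge\kappa\{|\gamma-\gamma_0|^2+\rho(S)\}.
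\]
\item[C1:] $\Gamma$ contains the ball of radius $\kappa$ about $\gamma_0$, and
$A_0$ is continuous and nondecreasing with $A_0(0)=0$ and
$A_0(\tau)\le1/\kappa$.
\item[D1:] $G$ has three continuous derivatives on $[0,\infty)$, $G(0)=0$,
$\dot G>0$ and $\ddot\Lambda>0$.
\item[D2:] $u^{c_0}\Lambda(u)$ and $u^{1+c_0}\dot\Lambda(u)$ are bounded for
some $c_0>0$.
\end{itemize}
Conditions D1 and D2 are those of \cite{ks07}, and A1, A2 and C1 are uniform
versions of conditions used there. Condition B1 makes $\psi_0$ identifiable,
and $S_0$ up to null sets. It can be checked as follows.

\begin{lemma}\label{l.id}
Assume A2 and C1. Suppose that, for some $c>0$ and $\cE\subset\cY$, the
variable $Y$ falls in each of $\cE\cap S_0$ and $\cE\setminus S_0$ with
probability at least $c$, and all eigenvalues of
$\int_0^\tau\var[Z(t)\mid Y]\,dA_0(t)$ are at least $c$ when $Y\in\cE$.
Suppose also that either
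\begin{itemize}
\item[(i)] $\cE=\cY$, $\Gamma$ is convex, and $|(\alpha,\eta)|\ge c$ on
$\Gamma$; or
\item[(ii)] $\cE$ is an interval, $\cC$ consists of half-lines
$(\zeta,\infty)$, and $|(\alpha_0,\eta_0)|\ge c$.
\end{itemize}
Then B1 holds with a constant that depends only on $c$, $\Gamma$ and the
bounds in A2 and C1.
\end{lemma}

Case (i) puts no restriction on $\cC$. Its condition on $\Gamma$ says that
there is a subgroup effect, and prevents $S$ from being exchanged with its
complement. Case (ii) is the setting of \cite{ks07}, with $\cE$ a short
interval around the true threshold.

Let $\cP(\cC)$ be the set of laws satisfying these conditions. The law of
$(C,Z,Y)$ is otherwise unrestricted. The space $\cY$, the class $\cC=\cC_n$
and the law $P$ may depend on $n$, while $\Lambda$, $\Gamma$, $\tau$ and
$\kappa$ are fixed. Statements involving $O_P$ and $o_P$ hold along every
sequence of laws in $\cP(\cC_n)$, and are therefore uniform. Constants $c$
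and $K$, and those implied by $\lesssim$, do not depend on $n$, $\cC$ or $P$.

Let $\Pi_n$ be the largest number of subsets that $\cC_n$ can pick out from
$n$ points, and put
\[
\epsilon_n\equiv n^{-1}\log(2\Pi_n).
\]
Always $\epsilon_n\le2\log2$. There are two main examples.
\begin{enumerate}
\item If $\cC_n$ has Vapnik--Chervonenkis (VC) dimension at most $k\le n$,
Sauer's lemma gives $\epsilon_n\lesssim k\log(en/k)/n$.
\item For $1\le k\le p$, let $\cC_{k,p}$ consist of the sets
$\{y\in\re^p:\theta'y>\zeta\}$ for which $\theta$ has at most $k$ nonzero
entries. Then $\Pi_n\le p^k(n+1)^{k+1}$, so that
$\epsilon_n\lesssim k\log(np)/n$. The case $k=p$ is the usual change-plane,
and $k=1$ is a threshold in an unknown one of $p$ covariates.
\end{enumerate}

\section{Nonparametric maximum likelihood estimation}

For a label $s\in\{0,1\}$, let $\tilde Z_s\equiv(s,sZ_2',Z')'$,
$H_s^\psi(t)\equiv\int_0^te^{\gamma'\tilde Z_s}dA$, and
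\[
l_s(\psi)\equiv\delta\{\gamma'\tilde Z_s(V)+\log\dot G(H_s^\psi(V))\}
-G(H_s^\psi(V)).
\]
A set $S$ used as a subscript stands for the label $\ind\{Y\in S\}$. With
$\pp_n$ the empirical measure, the NPMLE $(\hat\psi_n,\hat S_n)$ is any
maximizer of
\[
L_n(\psi,S)\equiv\pp_n\{\delta\log(n\Delta A(V))+l_S(\psi)\}
\]
over $\gamma\in\Gamma$, $S\in\cC_n$ and nondecreasing step functions $A$ that
jump at the observed failure times.

\begin{lemma}\label{l.bd}
With probability tending to one, the NPMLE exists and $\hat A_n(\tau)\le K$.
\end{lemma}

\section{Consistency}

Let $\|\psi\|\equiv|\gamma|+\|A\|_\infty$. For a bounded function $g$, put
$A^g\equiv\int_0^{(\cdot)}e^gdA_0$. The Kullback--Leibler divergence from $P$
to the law with parameters $(\gamma,A^g,S)$ is
\[
\KL(\gamma,g,S)\equiv P\{l_{S_0}(\psi_0)-\delta g(V)-l_S(\gamma,A^g)\}.
\]
Since $\cC_n$ and $P$ vary with $n$, compactness arguments are not available.
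We use the following quantitative bound instead.

\begin{lemma}\label{l.kl}
Fix $M<\infty$. For $\gamma\in\Gamma$, $S\in\cC$ and $\|g\|_\infty\le M$,
\[
\KL(\gamma,g,S)\gtrsim P\int_0^\tau(r_{\gamma,S}-r_{\gamma_0,S_0}+g)^2dA_0
\gtrsim|\gamma-\gamma_0|^2+\rho(S)+\int_0^\tau g^2dA_0 .
\]
The first inequality does not use B1.
\end{lemma}

\begin{theorem}\label{t.con}
Under the conditions of section~2,
$\|\hat\psi_n-\psi_0\|^2+\rho(\hat S_n)=O_P(\sqrt{\epsilon_n})$.
\end{theorem}

\section{Score and information operators}

Let $\cH$ consist of the pairs $h=(h_1,h_2)$ of a vector $h_1$ of the same
dimension as $\gamma$ and a function $h_2$ of bounded variation. Give it the
norm $\|h\|\equiv|h_1|+\|h_2\|_v$, with unit ball $\cH_1$, and write
$\psi(h)\equiv\gamma'h_1+\int_0^\tau h_2dA$. Integration by parts gives
\begin{equation}\label{parts}
\left|\int_0^\tau f\,d(A-\tilde A)\right|\lesssim\|f\|_v\|A-\tilde A\|_\infty,
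\end{equation}
so $\sup_{h\in\cH_1}|(\psi-\psi_0)(h)|$ is equivalent to $\|\psi-\psi_0\|$.

\subsection{The score operator}
Let $\Xi\equiv\dot G-\delta\ddot G/\dot G$. This function is positive by D1,
because $\dot G^2-\ddot G=\ddot\Lambda/\Lambda$. Define
\[
f_s^h\equiv h_1'\tilde Z_s+h_2,\qquad
W_s(t;\psi)\equiv\ind\{V\ge t\}e^{\gamma'\tilde Z_s(t)}\,\Xi(H_s^\psi(V)).
\]
The score at $x=0$ of the submodel
$x\mapsto(\gamma+xh_1,\int_0^{(\cdot)}e^{xh_2}dA)$ is
\[
U_s(\psi)(h)\equiv\delta f_s^h(V)-\int_0^\tau f_s^h(t)W_s(t;\psi)\,dA(t).
\]

\subsection{The information operator}
When $s$ and $\psi$ are omitted they are to be taken at $S_0$ and $\psi_0$,
and then $\Xi$ and $\dot\Xi$ are evaluated at $H(V)$. Put
$R(f)\equiv\int_0^Vf\,dH$ and
\[
\hat\sigma h(t)\equiv\ind\{V\ge t\}e^{\gamma_0'\tilde Z(t)}
\{\Xi f^h(t)+\dot\Xi R(f^h)\},\qquad
\sigma h\equiv\left(P\int_0^\tau\tilde Z\,\hat\sigma h\,dA_0,\;
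P\hat\sigma h\right).
\]
For the inner product
$\langle h,\tilde h\rangle\equiv h_1'\tilde h_1+\int_0^\tau h_2\tilde h_2dA_0$,
\begin{equation}\label{info}
\langle\tilde h,\sigma h\rangle
=P\{\Xi R(f^hf^{\tilde h})+\dot\Xi R(f^h)R(f^{\tilde h})\}
=P\{U(h)U(\tilde h)\}.
\end{equation}
The last equality and $PU(h)=0$ are the usual likelihood identities. They apply
because the log-likelihood has bounded first and second derivatives along the
submodels.

\begin{lemma}\label{l.inv}
There is a linear map $\sigma^{-1}:\cH\to\cH$ with $\sigma\sigma^{-1}h=h$ and
$\|\sigma^{-1}h\|\lesssim\|h\|$.
\end{lemma}

By (\ref{info}), $\tilde l(h)\equiv U(\sigma^{-1}h)$ is the efficient influence
function for $\psi(h)$ when $S_0$ is known. Let $e_\alpha\in\cH$ be the
direction with $\psi(e_\alpha)=\alpha$. Then
$\varsigma_P^2\equiv P\tilde l(e_\alpha)^2$ is the efficiency bound for
$\alpha$ when $S_0$ is known. It is bounded away from zero and infinity.

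\section{Convergence rates and adaptivity}

We call estimators $\check\psi_n$ \emph{adaptive} for $\cC_n$ if, along every
sequence of laws in $\cP(\cC_n)$,
\[
\sup_{h\in\cH_1}|(\check\psi_n-\psi_0)(h)-\pp_n\tilde l(h)|=o_P(n^{-1/2}).
\]
For a fixed $P$, this is the asymptotic linearity established in \cite{ks07},
and it gives weak convergence of $\sqrt n(\check\psi_n-\psi_0)$ to the
efficient Gaussian process.

\begin{theorem}\label{t.up}
Under the conditions of section~2, $\rho(\hat S_n)=O_P(\epsilon_n)$ and
\[
\sup_{h\in\cH_1}|(\hat\psi_n-\psi_0)(h)-\pp_n\tilde l(h)|
=O_P(\epsilon_n)+o_P(n^{-1/2}).
\]
Hence $\|\hat\psi_n-\psi_0\|=O_P(n^{-1/2}+\epsilon_n)$, and the NPMLE is
adaptive whenever $\log\Pi_n=o(\sqrt n)$. If $\cC_n$ is totally ordered by
inclusion, $\epsilon_n$ may be replaced by $1/n$.
\end{theorem}

The last sentence recovers the $n$-consistency of the threshold estimator when
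$Y$ has a positive continuous density near the threshold.

\section{Lower bounds for the regular parameters}

In this section $\Gamma$ is convex, $(\alpha,\eta)\ne0$ on $\Gamma$, and the
interior of $\Gamma$ contains a point $\gamma_*=(\alpha_*,0,0)$ with
$\alpha_*>0$. The function $\Lambda$ is arbitrary subject to D1 and D2. The
constant $\kappa$ is sufficiently small, depending only on $\Lambda$, $\Gamma$
and $\tau$. The integers $k$ and $p$ may depend on $n$, and all statements
also hold along subsequences.

We need one more class. Let $\cY$ be the disjoint union of a point $y_*$ and
the vector spaces $\mathbb F_\ell^k$ over all primes $\ell$. Let $\cV_k$
consist of these spaces and the complements in them of their linear
hyperplanes. A shattered set lies in a single $\mathbb F_\ell^k$. If it has at
least two points, each is outside a hyperplane containing the others, so the
set is linearly independent. Thus $\cV_k$ has VC dimension at most $k$.

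\subsection{The minimax rate}
Call $r_n$ a \emph{lower rate} for $\cC_n$ if, for some $c>0$ and all large $n$,
\[
\inf_{\check\alpha_n}\sup_{P\in\cP(\cC_n)}
P[|\check\alpha_n-\alpha_0|\ge cr_n]\ge1/4,
\]
where the infimum is over all estimators.

\begin{theorem}\label{t.low}
The following are lower rates.
\begin{itemize}
\item[(i)] For $\cV_k$ with $1\le k\le n$: $\;n^{-1/2}+k\log(en/k)/n$.
\item[(ii)] For $\cC_{k,p}$, if $k\le n^{1-\varrho}$ for a fixed $\varrho>0$,
or if $k\le n$ and $p\ge n^4$: $\;n^{-1/2}+\min\{1,k\log(np)/n\}$.
\item[(iii)] For $\cC_{k,p}$ with $k\le n$: $\;n^{-1/2}+k/(n\log n)$.
\item[(iv)] For any class of infinite VC dimension: $\;1$.
\end{itemize}
\end{theorem}

By theorem~\ref{t.up}, the NPMLE attains the rates in (i) and (ii) for the
whole of $\psi$.

\subsection{The boundary of adaptivity}
At the critical complexity the root-$n$ rate is still attainable, but
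efficiency is not. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{t.crit}
Let $\cC_n=\cC_{k,p}$ with $\liminf k\log(np)/\sqrt n>0$, or let $\cC_n=\cV_k$
with $k\le n$ and $\liminf k\log n/\sqrt n>0$. Then there is a $z>0$ such that
\[
\liminf_{n\to\infty}\inf_{\check\alpha_n}\sup_{P\in\cP(\cC_n)}
P[\sqrt n|\check\alpha_n-\alpha_0|\ge z\varsigma_P]>2\{1-\Phi(z)\}.
\]
This remains true when the supremum is restricted to $C\equiv\tau$ and, for
each $n$, to one suitably chosen law of $(Z,Y)$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] An adaptive estimator exists for $\cC_{k,p}$ if and only if
$k\log(np)=o(\sqrt n)$. A uniformly root-$n$ consistent estimator of $\psi$
exists if and only if $k\log(np)=O(\sqrt n)$.
\item[(ii)] Adaptive estimators exist for all sequences of classes of VC
dimension at most $k$ if and only if $k\log n=o(\sqrt n)$.
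\item[(iii)] A fixed class admits an adaptive estimator if its VC dimension is
finite. Otherwise it admits no uniformly consistent estimator.
\end{itemize}
Whenever such an estimator exists, the NPMLE is one.
\end{corollary}

\begin{remark}
Corollary~\ref{cor} covers all $k$ and $p$. The exact rate for change-planes,
however, is left open when $k=n^{1-o(1)}$ and $p<n^4$, where our bounds differ
by a factor of order at most $\log^2n$. A logarithmic gap in the related
problem of testing noiseless half-spaces \cite{bfh21} was recently closed in
\cite{c26}. We have not been able to close ours.
\end{remark}

\begin{remark}
The lower bounds concern the worst covariate law, and particular laws may be
easier. Theorem~\ref{t.low} also uses censoring that depends on $Y$, as the
model of \cite{ks07} permits. Theorem~\ref{t.crit} shows that the boundary of
adaptivity does not depend on this feature.
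\end{remark}

\section{Proofs}

\begin{proof}[Proof of lemma~\ref{l.id}]
Let $\mathcal I$ be the left side of B1. Write $s$ and $s_0$ for the labels
given by $S$ and $S_0$, and $\mu\equiv(\alpha,\eta)$. We take all moments
conditionally on $Y\in\cE$, which multiplies a variance by at most
$1/P[Y\in\cE]$. We have
\[
r_{\gamma,S}-r_{\gamma_0,S_0}=(s\alpha-s_0\alpha_0)+b'Z,\qquad
b'Z\equiv(\beta-\beta_0)'Z+(s\eta-s_0\eta_0)'Z_2 .
\]
Conditioning on $Y$ shows that $E|b|^2\lesssim\mathcal I$. Since $Z$ is
bounded, the hypothesis bounds $A_0(\tau)$ below, and it follows that
$\var(s\alpha-s_0\alpha_0)\lesssim\mathcal I$. Hence the trace of the
covariance matrix of $s\mu-s_0\mu_0$ is $\lesssim\mathcal I$.

This trace is half the mean squared distance between two independent copies.
With $p_{ij}$ the probability that $(s,s_0)=(i,j)$, it is therefore at least
\begin{align*}
(p_{10}p_{11}+p_{01}p_{00})|\mu_0|^2+p_{10}p_{01}|\mu+\mu_0|^2
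&\gtrsim p_{10}(p_{11}+p_{01})+p_{01}(p_{00}+p_{10})\\
&\gtrsim p_{10}+p_{01}.
\end{align*}
Here we used $|\mu+\mu_0|\ge2c$ in case (i), and $p_{10}p_{01}=0$ in case (ii).
In case (ii), $S\triangle S_0$ either lies in $\cE$ or contains one of
$\cE\cap S_0$ and $\cE\setminus S_0$. Thus $\rho(S)\lesssim\mathcal I$ in both
cases. We may now replace $s$ by $s_0$ in the bounds on the trace and on
$E|b|^2$, at a cost $O(\mathcal I)$. This gives
$|\mu-\mu_0|^2\lesssim\mathcal I$, and then
$|\beta-\beta_0|^2\lesssim\mathcal I$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.bd}]
The failure times are almost surely distinct. With probability tending to one,
a fraction at least $c$ of the sample is censored at $\tau$. By D1 and D2,
$\Lambda(u)\lesssim(1+u)^{-c_0}$ and $|\dot\Lambda(u)|\lesssim(1+u)^{-1-c_0}$.
Since $H_s^\psi\gtrsim A$, we obtain, for all $\psi$ and $S$,
\[
L_n(\psi,S)\le K+\pp_n\delta\log\frac{n\Delta A(V)}{(1+A(V))^{1+c_0}}
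-cc_0\log(1+A(\tau)).
\]
By $\log x\le x$, the middle term is at most
$\sum_t\Delta A(t)(1+A(t))^{-1-c_0}\le\int_0^\infty(1+u)^{-1-c_0}du$.
On the other hand, $L_n\ge-K$ when every jump equals $1/n$. The maximization
can therefore be restricted to a bounded range of $A(\tau)$. There the maximum
is attained, because only finitely many labelings of the sample occur and
$L_n\to-\infty$ when a jump tends to zero.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.kl}]
Let $\lambda$ and $\lambda_0$ be the conditional hazards of $T$, as densities
with respect to $A_0$, under $(\gamma,A^g,S)$ and under $P$. Both are bounded
away from zero and infinity. Put $u\equiv\log(\lambda/\lambda_0)$. Since
$P\delta u(V)=P\int_0^Vu\lambda_0dA_0$ and $P[V=\tau\mid Z,Y]\ge c$,
\[
\KL(\gamma,g,S)=P\int_0^V(e^u-1-u)\lambda_0\,dA_0\gtrsim P\int_0^\tau u^2dA_0.
\]
Let $f\equiv r_{\gamma,S}-r_{\gamma_0,S_0}+g$. Then
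$u-f=\log\dot G(H_S^{(\gamma,A^g)})-\log\dot G(H)$, so that
$|f(t)|\le|u(t)|+K\int_0^t|f|\,dA_0$. Gronwall's inequality gives
$\int f^2dA_0\lesssim\int u^2dA_0$, which proves the first inequality.

Since $g$ is nonrandom, B1 bounds $|\gamma-\gamma_0|^2+\rho(S)$ by a multiple
of $P\int f^2dA_0$. Finally,
$\int g^2dA_0\lesssim P\int f^2dA_0+|\gamma-\gamma_0|^2+\rho(S)$.
\end{proof}

\begin{lemma}\label{l.ent}
Fix $M<\infty$, and let $s\in\{0,1\}$, $\gamma\in\Gamma$, $A(\tau)\le M$ and
$\|h\|\le M$. The functions $l_s(\psi)$, $U_s(\psi)(h)$ and $\delta h_2(V)$ are
uniformly bounded and uniformly Lipschitz in $\psi$. For some $a<2$, they form
a class whose $L_2(Q)$ entropy at scale $u\le1$ is at most $Ku^{-a}$, for every
finitely supported probability measure $Q$.
\end{lemma}

\begin{proof}
The first assertion follows from D1 and (\ref{parts}). For the second we use
theorem~2.6.9 of \cite{vw96}: if a uniformly bounded class has covering numbers
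$O(u^{-v})$, its closed convex hull has entropy $O(u^{-2v/(v+2)})$.

Each coordinate of $Z$ is a difference of two bounded monotone processes, and a
family of functions that is monotone in its index is VC-subgraph. Hence the
coordinates of $\ind\{V\ge t\}e^{\gamma'\tilde Z_s(t)}(1,\tilde Z_s(t)')$,
indexed by $(t,\gamma)$, have polynomial covering numbers, uniformly in $Q$.
Both $H_s^\psi(V)$ and $\int_0^Vf_s^hdH_s^\psi$ lie in a fixed multiple of
their closed symmetric convex hull. Similarly, $h_2(V)$ lies in a multiple of
the closed symmetric convex hull of the indicators of intervals. The functions
in the lemma are Lipschitz functions of these three quantities, of $\delta$,
and of bounded linear forms in $\tilde Z_s(V)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.con}]
Let $\bar W(t)\equiv PW(t)$. This function is bounded below, and
$\|\bar W\|_v\le K$. Put $A_n(t)\equiv\pp_n[\delta\ind\{V\le t\}/\bar W(V)]$.
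The identity $PU(h)=0$, for $h=(0,\ind_{[0,t]}/\bar W)$, shows that $A_n(t)$
has mean $A_0(t)$. By lemma~\ref{l.ent},
$\|A_n-A_0\|_\infty=O_P(n^{-1/2})$.

Differentiating $L_n$ with respect to the jumps of $A$ gives
\[
d\hat A_n=e^{\hat g}dA_n,\qquad
\hat g\equiv\log\bar W-\log\pp_nW_{\hat S_n}(\cdot\,;\hat\psi_n).
\]
On the event used in the proof of lemma~\ref{l.bd},
$\pp_nW_{\hat S_n}(\cdot\,;\hat\psi_n)$ is bounded below and bounded in
$\|\cdot\|_v$. Thus $\|\hat g\|_v\le K$, and (\ref{parts}) gives
$\|\hat A_n-A^{\hat g}\|_\infty=O_P(n^{-1/2})$. Consequently
\begin{align*}
0&\le L_n(\hat\psi_n,\hat S_n)-L_n((\gamma_0,A_n),S_0)\\
&=\pp_n\{\delta\hat g(V)+l_{\hat S_n}(\hat\gamma_n,A^{\hat g})
-l_{S_0}(\psi_0)\}+O_P(n^{-1/2})\\
&=-\KL(\hat\gamma_n,\hat g,\hat S_n)+O_P(\sqrt{\epsilon_n}).
\end{align*}
The last step uses symmetrization and Dudley's entropy bound. Indeed, letting
$S$ vary adds at most $\log\Pi_n$ to the $L_2(\pp_n)$ entropy furnished by
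lemma~\ref{l.ent}. Now apply lemma~\ref{l.kl} and the inequality
$\|A^{\hat g}-A_0\|_\infty^2\lesssim\int\hat g^2dA_0$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.inv}]
The second derivative of $x\mapsto\KL(\gamma_0+xh_1,xh_2,S_0)$ at zero is
$\langle h,\sigma h\rangle$. Lemma~\ref{l.kl} therefore gives
\begin{equation}\label{coer}
\langle h,\sigma h\rangle\gtrsim P\int_0^\tau(f^h)^2dA_0
\gtrsim\langle h,h\rangle .
\end{equation}
By (\ref{info}), $\sigma$ extends to a bounded symmetric operator on the
Hilbert space of pairs with $h_2\in L_2(A_0)$. By (\ref{coer}), it has a
uniformly bounded inverse there.

The second component of $\sigma h$ has the form $\bar Wh_2+\mathcal Kh$. The
formula for $\hat\sigma$ shows that $\mathcal Kh$ depends only on the
equivalence class of $h$, and that
$\|\mathcal Kh\|_v\lesssim\langle h,h\rangle^{1/2}$. Given $b\in\cH$, solve
$\sigma h=b$ in the Hilbert space and choose the representative
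$h_2=(b_2-\mathcal Kh)/\bar W$. Then $\sigma h=b$ at every point, and
$\|h\|\lesssim\|b\|$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.up}]
Along subsequences on which $\epsilon_n$ stays away from zero, the claims
follow from lemma~\ref{l.bd}. We may thus assume that $\epsilon_n\to0$, so
that $\hat\psi_n$ is consistent.

\emph{A local bound.} Let $I_S\equiv\ind\{Y\in S\triangle S_0\}$. With
independent random signs $e_i$, put
\[
\phi(r)\equiv E\sup_{\rho(S)<r}\left|n^{-1}\sum_{i=1}^ne_iI_S(Y_i)\right|.
\]
Symmetrization gives
\begin{equation}\label{emp}
E\sup_{\rho(S)<r}\pp_nI_S\le r+2\phi(r).
\end{equation}
Given the data, the supremum defining $\phi$ is a maximum of at most $2\Pi_n$
sub-Gaussian variables. The maximal inequality for such variables and
(\ref{emp}) yield $\phi(r)^2\le2\epsilon_n\{r+2\phi(r)\}$. Hence
\begin{equation}\label{loc}
\phi(r)\le6\sqrt{r\epsilon_n}\qquad\text{for }r\ge\epsilon_n.
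\end{equation}
If $\cC_n$ is totally ordered, then $\Pi_n\le n+1$ and the sets
$S\triangle S_0$ form two chains. In each chain, the members with $\rho(S)<r$
lie in a common set of probability at most $r$. Doob's inequality then gives
$\phi(r)\le4\sqrt{r/n}$. In this case (\ref{loc}) and all that follows hold
with $1/n$ in place of $\epsilon_n$.

\emph{The subgroup.} By lemma~\ref{l.kl}, there is a $c_1>0$ with
$\KL(\gamma_0,0,S)\ge2c_1\rho(S)$. With $s_0$ the true label, put
$B\equiv l_{1-s_0}(\psi_0)-l_{s_0}(\psi_0)+c_1$. Then $B$ is bounded and
$P[BI_S]\le-c_1\rho(S)$. By consistency and the Lipschitz property in
lemma~\ref{l.ent}, with probability tending to one,
\[
0\le\pp_n\{l_{\hat S_n}(\hat\psi_n)-l_{S_0}(\hat\psi_n)\}\le\pp_n[BI_{\hat S_n}].
\]
On this event, $r/2\le\rho(\hat S_n)<r$ implies
$\sup_{\rho(S)<r}|(\pp_n-P)BI_S|\ge c_1r/2$. By symmetrization, the contraction
principle and (\ref{loc}), the latter event has probability
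$\lesssim\phi(r)/r\lesssim\sqrt{\epsilon_n/r}$. Summing over $r=2^j\epsilon_n$,
for $j$ beyond a large constant, gives $\rho(\hat S_n)=O_P(\epsilon_n)$. By
(\ref{emp}), also $\pp_nI_{\hat S_n}=O_P(\epsilon_n)$.

\emph{The regular parameter.} With probability tending to one, $\hat\gamma_n$
is interior to $\Gamma$, and then $\pp_nU_{\hat S_n}(\hat\psi_n)(h)=0$ for all
$h$. The scores are bounded, so uniformly over $\|h\|\le K$,
\[
|\pp_nU_{S_0}(\hat\psi_n)(h)|\lesssim\pp_nI_{\hat S_n}=O_P(\epsilon_n).
\]
For $\|f\|_v\le K$, inequality (\ref{parts}) gives
\[
\int_0^Vf\,dH_{S_0}^\psi-R(f)=\int_0^Vfe^{\gamma_0'\tilde Z}
\{(\gamma-\gamma_0)'\tilde Z\,dA_0+d(A-A_0)\}+O(\|\psi-\psi_0\|^2).
\]
We apply this with $f=1$ and $f=f^h$, and use the uniform continuity of
$\dot\Xi$ on compact sets. The result is
\[
P\{U_{S_0}(\psi)(h)-U(h)\}=-(\psi-\psi_0)(\sigma h)+o(\|\psi-\psi_0\|),
\]
uniformly in $P$ and $\|h\|\le K$.

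For $\|\psi-\psi_0\|\le u$, the functions $U_{S_0}(\psi)(h)-U(h)$ are bounded
by $Ku$. By lemma~\ref{l.ent} and Dudley's bound, the supremum of
$\sqrt n|\pp_n-P|$ over these functions has expectation $O(u^{1-a/2})$.
Combining these facts, we obtain
\[
(\hat\psi_n-\psi_0)(\sigma h)=\pp_nU(h)+O_P(\epsilon_n)
+o_P(n^{-1/2}+\|\hat\psi_n-\psi_0\|).
\]
Replace $h$ by $\sigma^{-1}h$, with $h\in\cH_1$. Since
$\sup_{\cH_1}|\pp_n\tilde l(h)|=O_P(n^{-1/2})$, we first get the rate of
$\|\hat\psi_n-\psi_0\|$, and then the stated expansion.
\end{proof}

We now prepare for the lower bounds. In every construction, $Z$ is constant in
time, uniform on $\{-1,1\}^d$ and independent of $Y$, and
$1/4\le P[Y\in S_0]\le1/2$. By lemma~\ref{l.id}(i), B1 then holds for any class
containing $S_0$. In particular, a construction for one class also serves for
every larger class. Let $A_*(t)\equiv at/\tau$, where $a>0$ is a small
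constant. We refer to $(V,\delta,Z)$ as the \emph{outcome}.

We use Le Cam's argument in the following form. Take two mixtures of $n$-fold
products of laws in the model, with $\alpha_0=\alpha_*$ in one and
$\alpha_0=\alpha_*+\xi$ in the other. If their total variation distance is at
most $1/2$, then every estimator errs by at least $\xi/2$ with probability at
least $1/4$ under one of these laws.

\begin{lemma}\label{l.mim}
There is a $\pi_0\in(0,1/2)$ such that, for each $\pi\in(0,\pi_0]$, there are a
number $\xi\asymp\pi$ and outcome laws $Q_0$ and $Q_1$ with these properties:
\begin{itemize}
\item[(a)] $Q_0$ follows the model with label $0$, $\beta=0$ and baseline $A_*$;
\item[(b)] $Q_1$ follows the model with label $1$ and parameter
$((\alpha_*+\xi,0,0),A_*)$;
\item[(c)] $\bar Q\equiv(1-\pi)Q_1+\pi Q_0$ follows the model with label $1$
and parameter $(\gamma_*,A_*)$.
\end{itemize}
All three laws have censoring that satisfies A1, and $dQ_0/dQ_1$ is bounded
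away from zero and infinity, uniformly in $\pi$.
\end{lemma}

\begin{proof}
Let $\lambda_x(t)\equiv(d/dt)G(e^xA_*(t))$. With $u=e^xA_*(t)$, we have
$\partial_x\lambda_x(t)=(a/\tau)e^x\{\dot G(u)+u\ddot G(u)\}$. For small $a$
this is positive for all $0\le x\le\alpha_*+1$ and $t\le\tau$, and it is
continuously differentiable in $t$. Hence, for $0<\xi\le1$,
\[
\omega(t)\equiv\frac{\lambda_{\alpha_*+\xi}(t)-\lambda_{\alpha_*}(t)}
{\lambda_{\alpha_*}(t)-\lambda_0(t)}
\]
is positive, and $(\log\omega)'$ is bounded uniformly in $\xi$. Since
$\omega(0)=e^{\alpha_*}(e^\xi-1)/(e^{\alpha_*}-1)$, we can choose
$\xi\asymp\pi$ with $\omega(0)=\pi/(1-\pi)$.

Let $M$ be a large constant. On $[0,\tau)$, give $Q_1$ the failure hazard
$\lambda_{\alpha_*+\xi}$ and the censoring hazard $M-\lambda_{\alpha_*+\xi}$.
Give $Q_0$ the failure hazard $\lambda_0$ and the censoring hazard
$M-\lambda_0-(\log\omega)'$. Everyone still at risk is censored at $\tau$, and
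$Z$ is independent of $(V,\delta)$. Both censoring hazards lie in $[1,2M]$.
This proves (a), (b) and the bound on $dQ_0/dQ_1$.

The probabilities of being at risk at $t$ are $e^{-Mt}$ under $Q_1$ and
$e^{-Mt}\omega(t)/\omega(0)$ under $Q_0$. The cause-specific failure hazard of
$\bar Q$ is therefore
\[
\frac{\lambda_{\alpha_*+\xi}(t)+\omega(t)\lambda_0(t)}{1+\omega(t)}
=\lambda_{\alpha_*}(t),
\]
and its censoring hazard again lies in $[1,2M]$. These two hazards determine
the law of $(V,\delta)$. Thus $\bar Q$ is also the law generated by independent
$T$ and $C$ having these hazards, which proves (c).
\end{proof}

Let $\mu$ be the uniform law on the unit sphere of $\re^D$. A \emph{random slab}
of half-width $w$ is the set $\{x:|\theta'x|\le w\}$ with $\theta\sim\mu$. For
points $x_1,\dots,x_j$ of the sphere, let $\Sigma$ be their Gram matrix and
$\lmin$ its least eigenvalue. For $I\subset\{1,\dots,j\}$, let $q_I(w)$ be the
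probability that the slab contains every $x_i$ with $i\in I$.

\begin{lemma}\label{l.slab}
Let $D\ge3j$. The following hold with constants that depend only on $D$.
\begin{itemize}
\item[(a)] For independent $x_i\sim\mu$, $P[\lmin<u]\lesssim u^{(D-j+1)/2}$.
\item[(b)] Each $q_I$ extends analytically from $0\le w\le\{\lmin/(2j)\}^{1/2}$
to the complex disc of that radius, where
$|q_I(w)|\lesssim(|w|/\sqrt{\lmin})^{|I|}$. For $|I|=1$, $q_I'(0)$ is a
constant $c_D>0$.
\item[(c)] For independent random slabs $F$ and $F'$ of half-widths at most
$w$, $E\mu(F\cap F')^j\lesssim w^{2j}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is trivial for $j=1$. For $j\ge2$, $j\lmin$ is at least the smallest
squared distance from an $x_i$ to the span of the others. Each such squared
distance has the beta law with parameters $(D-j+1)/2$ and $(j-1)/2$, and (a)
follows.

The vector $(\theta'x_i)_{i\in I}$ has density
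$c_{D,|I|}(\det\Sigma_I)^{-1/2}(1-v'\Sigma_I^{-1}v)_+^{(D-|I|-2)/2}$, where
$\Sigma_I$ is the principal submatrix. Hence
\[
q_I(w)=c_{D,|I|}(\det\Sigma_I)^{-1/2}w^{|I|}\int_{[-1,1]^I}
(1-w^2v'\Sigma_I^{-1}v)_+^{(D-|I|-2)/2}dv.
\]
The eigenvalues of $\Sigma_I$ are at least $\lmin$, so
$|w^2v'\Sigma_I^{-1}v|\le1/2$ on the disc. This gives (b). The bound in (b)
also holds for every real $w\ge0$. By Fubini's theorem,
$E\mu(F\cap F')^j\le Eq_{\{1,\dots,j\}}(w)^2\lesssim w^{2j}E\lmin^{-j}$, and
the last expectation is finite by (a).
\end{proof}

Slabs are turned into half-spaces by the following \emph{block embedding}. Fix
$D$ and $J$. Let $k_0$ be the number of monomials of degree at most $2J$ in $D$
variables, and let $b\equiv\lfloor k/k_0\rfloor$. Take $b$ copies of the
sphere, called blocks, and assign to each its own group of $k_0$ coordinates of
$\re^p$. Map a point $x$ of a block to the vector that has the monomials of $x$
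in that group and zeros elsewhere. Given a polynomial of degree at most $2J$
for each block, the points at which the respective polynomial is positive are
then cut out by a member of $\cC_{k,p}$. This member omits $y_*\equiv0$.

Next, let $\nu$ be a law on $\cY$ giving no mass to a point $y_*$, and let
$Q_0$ and $Q_1$ be any outcome laws. For a set $F$, define $P_F$ as follows.
With probability $1/2$, $Y=y_*$ and the outcome has law $Q_0$. Otherwise
$Y\sim\nu$, and the outcome has law $Q_0$ if $Y\in F$ and $Q_1$ if $Y\notin F$.
Define $\bar P$ in the same way, except that the outcome has law
$\bar Q=(1-\pi)Q_1+\pi Q_0$ whenever $Y\ne y_*$. Call $F$ \emph{admissible} if
some member of $\cC$ omits $y_*$ and agrees $\nu$-almost everywhere with the
complement of $F$.

\begin{lemma}\label{l.hide}
Suppose that $|\log dQ_0/dQ_1|\le M$. There is a $c>0$, depending only on $M$,
with the following property. Let $0<\pi\le1/2$, and assume one of:
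\begin{itemize}
\item[(a)] $\cC=\cV_k$, $2\le k\le n$, $1/\pi$ is prime, and
$\pi\le ck\log(en/k)/n$;
\item[(b)] $\cC=\cC_{k,p}$, $k\le n$, $p\ge n^4$, and $\pi\le ck\log p/n$;
\item[(c)] $\cC=\cC_{k,p}$, $k\ge n^{1/3}$, and
$\pi\le\min\{n^{-1/2},ck\log n/n\}$.
\end{itemize}
Then there are $\nu$ and $y_*$ for which the empty set is admissible, and a
random admissible $F$ with $\nu(F)=\pi$, such that the total variation distance
between $EP_F^n$ and $\bar P^n$ tends to zero.
\end{lemma}

\begin{proof}
Let $g\equiv d(Q_0-Q_1)/d\bar Q$ and $\chi\equiv\bar Qg^2/2$, which is bounded
in terms of $M$. Then $dP_F/d\bar P=1+\ind\{Y\ne y_*\}(\ind\{Y\in F\}-\pi)g$.
If $F'$ is an independent copy of $F$, the second moment of
$dEP_F^n/d\bar P^n$ under $\bar P^n$ is therefore
\[
E[1+\chi\{\nu(F\cap F')-\pi^2\}]^n\le
\mathcal M\equiv E\exp[n\chi\{\nu(F\cap F')-\pi^2\}].
\]
It suffices to show that $\mathcal M\le1+o(1)$.

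(a) Let $\ell=1/\pi$, let $\nu$ be uniform on $\mathbb F_\ell^k$, and let $F$ be
a uniformly chosen linear hyperplane. There are at least $\ell^{k-1}$ of them,
and two distinct ones meet in a set of measure $\pi^2$. Thus
$\mathcal M\le1+\ell^{1-k}e^{n\chi\pi}$. For $c\le1/2$, the inequality
$\log u\le2\sqrt u/e$ shows that $\ell\ge\sqrt{en/k}$. Hence
$\mathcal M\le1+\exp\{-(1/4-c\chi)k\log(en/k)\}$, and $k\log(en/k)\ge\log n$.

(b) Form $k$ disjoint groups of $p_0=\lfloor p/k\rfloor$ coordinates. Under
$\nu$, a uniformly chosen group is filled with independent
Bernoulli$(1-\pi)$ variables, and all other coordinates are zero. Let
$y_*=(-1,\dots,-1)$. Choose one coordinate uniformly from each group, and let
$F$ be the set where the chosen coordinates have sum at most zero. Then
$\nu(F\cap F')-\pi^2$ is at most $\pi/k$ times the number of groups in which
the two choices agree. For $c\chi\le1/4$ we get
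$\mathcal M\le(1+p_0^{-1}e^{n\chi\pi/k})^k\le\exp(2k^2p^{-3/4})\to1$.

(c) Use the block embedding with $D=6$ and $J=1$. Let $\nu$ choose a block
uniformly and then a point from $\mu$. Let $F$ consist of one random slab of
measure $\pi$ in each block, chosen independently. Its half-width is $O(\pi)$.
In a given block, the overlap $\Omega$ of the slabs of $F$ and $F'$ satisfies
$0\le\Omega\le\pi$ and $E\Omega=\pi^2$. By lemma~\ref{l.slab}(c),
$E\Omega^2\lesssim\pi^4$. The inequality $e^x\le1+x+x^2e^{\max(x,0)}$ now gives
\[
\mathcal M=\left[Ee^{(n\chi/b)(\Omega-\pi^2)}\right]^b
\le\exp\{Kn^2\pi^4b^{-1}e^{n\chi\pi/b}\}.
\]
For small $c$, the exponent is $O(n^{-1/3}n^{1/4})$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.low}]
Throughout, $Q_0$, $Q_1$ and $\xi$ are those of lemma~\ref{l.mim}. If the empty
set and $F$ are admissible and $\nu(F)\le1/2$, then $\bar P$ and $P_F$ belong to
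the model, with $\alpha_0=\alpha_*$ and $\alpha_0=\alpha_*+\xi$ respectively.
The sum of two lower rates is a lower rate, so the terms can be treated
separately.

\emph{Step 1: consequences of lemma~\ref{l.hide}.} Let $\nu$ be a point mass
inside a member of $\cC$ that omits $y_*$. The chi-squared divergence of
$P_\emptyset$ from $\bar P$ is $\chi\pi^2$. Taking $\pi=c/\sqrt n$ gives the
lower rate $n^{-1/2}$, which also settles all cases with bounded $k$ and
$p<n^4$, and the case $\cV_1$.

Lemma~\ref{l.hide}(a) and Bertrand's postulate give (i).
Lemma~\ref{l.hide}(b) gives (ii) when $p\ge n^4$. The construction for $\cV_n$
uses only finitely many points, so it can be copied onto a large shattered set.
This gives (iv). It remains to prove (iii), and to prove that $k\log n/n$ is a
lower rate for $\cC_{k,p}$ when $k\le n^{1-\varrho}$.

\emph{Step 2: Poisson sampling.} In the remaining steps both hypotheses are
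mixtures. For $i=0,1$ we construct a random measure of total mass at least $2n$
whose normalization, with probability tending to one, belongs to the model and
has $\alpha_0=\alpha_*+i\xi$. From a Poisson process with this intensity we can
extract $n$ independent observations, with probability tending to one. It is
therefore enough to show that the two mixed Poisson processes are at total
variation distance $o(1)$. Both intensities contain the term
$2n\,\delta_{y_*}\otimes Q_0$, with $y_*=0$, and we describe only the rest. We
write $\omega\equiv\pi/(1-\pi)$, so that $Q_1+\omega Q_0$ is proportional to
$\bar Q$.

\emph{Step 3: the hypotheses for $k\le n^{1-\varrho}$.} Put
\[
L\equiv\lceil8/\varrho\rceil,\qquad J\equiv\lceil2(L+3)/\varrho\rceil,\qquad
D\equiv3L+2J.
\]
Constants may now depend on $\varrho$. By step~1 we may assume $k\ge k_0$. Use
the block embedding, and let $m\equiv n/b\ge n^\varrho$.

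The map sending $J$ numbers to their first $J$ power sums has a nonzero
Jacobian wherever the numbers are distinct. Hence there are vectors
$a^0,a^1\in(0,1)^J$ whose power sums of orders $2,\dots,J$ agree, while
$\sum_ra_r^1>\sum_ra_r^0$. For a constant $K_1$ to be chosen, let
\[
w\equiv\frac{\log n}{K_1m},\qquad
\omega\equiv c_Dw\sum_{r=1}^J(a_r^1-a_r^0).
\]
Then $\xi\asymp\omega\asymp k\log n/n$. For large $n$, both $w$ and $mw^2$ are
at most $n^{-\varrho/2}$.

Under hypothesis $i$, independently in each block, draw independent random
slabs $F_1,\dots,F_J$ with normals $\theta_r$ and half-widths $a_r^iw$. Let
$N(x)$ be the number of these slabs that contain $x$. The intensity in the
block is $m\mu(dx)$ times the following measure on outcomes:
\[
\begin{array}{c|ccc}
&N(x)=0&N(x)=1&N(x)\ge2\\\hline
i=1&Q_1&Q_0&0\\
i=0&e^{-\omega}(Q_1+\omega Q_0)&e^{-\omega}Q_0&0
\end{array}
\]
The polynomial $\prod_r\{(\theta_r'x)^2-(a_r^iw)^2\}$ is positive where $N=0$
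and nonpositive where $N=1$, and the region $N\ge2$ carries no mass. By
lemma~\ref{l.mim}, the normalized intensities belong to the model for large
$n$, with the required values of $\alpha_0$.

Write the intensity in a block as $m(1+u_i)\,d(\mu\otimes Q_1)$. Under
hypothesis $1$ put $\tilde N(x)\equiv N(x)$. Under hypothesis $0$ let
$\tilde N(x)$ be $N(x)$ plus a Poisson$(\omega)$ variable, drawn independently
for each point considered. Then the table says that, for an outcome $o$,
\begin{equation}\label{uN}
u_i(x,o)=E\left[\left.\ind\{\tilde N(x)=0\}
+\frac{dQ_0}{dQ_1}(o)\ind\{\tilde N(x)=1\}-1\,\right|F_1,\dots,F_J\right].
\end{equation}

Take as reference the Poisson process with intensity $m\,\mu\otimes Q_1$, and
write $(\cdot,\cdot)$ for the inner product of $L_2(\mu\otimes Q_1)$. The
likelihood ratios corresponding to two functions $u$ and $u'$ have expected
product $e^{m(u,u')}$. Expanding the exponential shows that the likelihood
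ratios $\mathcal L_0$ and $\mathcal L_1$ of the two mixtures in one block satisfy
\begin{equation}\label{chaos}
E(\mathcal L_1-\mathcal L_0)^2=\sum_{j\ge1}\frac{m^j}{j!}
\left\|Eu_1^{\otimes j}-Eu_0^{\otimes j}\right\|_2^2 .
\end{equation}
We will show that this is $O(n^{-3})$. Since there are $b\le n$ independent
blocks, the total variation distance is then $O(n^{-1/2})$, and (ii) follows.

\emph{Step 4: the terms with $j\ge L$.} Let $u_i'$ be an independent copy of
$u_i$, so that $\|Eu_i^{\otimes j}\|_2^2=E(u_i,u_i')^j$. We have
$|u_i|\lesssim w+N$, and every slab has measure $O(w)$. Hence
\[
|(u_i,u_i')|\le K\Big\{w^2+\sum_{r,r'}\mu(F_r\cap F'_{r'})\Big\}\le K_1w
\]
for a constant $K_1$ that does not depend on $w$. This fixes $K_1$. By
lemma~\ref{l.slab}(c), $E|(u_i,u_i')|^L\lesssim w^{2L}$. Since
$\sum_{j\ge L}x^j/j!\le x^Le^x$ for $x\ge0$, these terms of (\ref{chaos}) add up
to at most
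\[
K(mw^2)^Le^{K_1mw}\le Kn^{1-\varrho L/2}\le Kn^{-3}.
\]

\emph{Step 5: the terms with $j<L$.} Fix $x_1,\dots,x_j$ with $\lmin\ge w$, and
complex numbers $z_1,\dots,z_j$ of modulus at most one. For one slab of
half-width $v$, the membership indicators of these points have generating
function
\[
\varphi(v)=\sum_{I\subset\{1,\dots,j\}}q_I(v)\prod_{e\in I}(z_e-1).
\]
By lemma~\ref{l.slab}(b), $\varphi$ is analytic with $|\varphi-1|\le1/2$ on a
disc $|v|\le c\sqrt w$. Thus $\log\varphi$ is analytic and bounded by one there.
Its constant term is zero, and its linear term is $c_Dv\sum_e(z_e-1)$. By
Cauchy's estimates, its Taylor remainder after order $J$ is $O(w^{J/2})$ for
$|v|\le w$. The terms of orders $2,\dots,J$ cancel by the choice of $a^0$ and
$a^1$, and so
\[
\sum_{r=1}^J\log\varphi(a_r^1w)=\sum_{r=1}^J\log\varphi(a_r^0w)
+\omega\sum_{e=1}^j(z_e-1)+O(w^{J/2}).
\]
On exponentiating, we see that the generating functions of
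$(\tilde N(x_1),\dots,\tilde N(x_j))$ under the two hypotheses differ by
$O(w^{J/2})$, uniformly on the closed unit polydisc. By Cauchy's formula, the
same bound holds for the point probabilities of this vector and of its
subvectors. By (\ref{uN}), $|Eu_1^{\otimes j}-Eu_0^{\otimes j}|\lesssim w^{J/2}$
at these points, for all outcomes.

The remaining tuples, those with $\lmin<w$, have probability $O(w^J)$ by
lemma~\ref{l.slab}(a), and the $u_i$ are bounded. The terms of (\ref{chaos})
with $j<L$ therefore add up to $O(n^Lw^J)=O(n^{-3})$. This completes the proof
of (ii).

\emph{Step 6: proof of (iii).} We adapt the support size argument of
\cite{wy19}; such arguments were applied to half-spaces in \cite{bfh21}. We may
assume $k\ge\sqrt n$. In this step put $M\equiv\log n$ and
$J\equiv\lceil8\log n\rceil$.

Let $f$ be a polynomial of degree at most $J$ with $|f(v)|\le1+v$ on $[0,M]$.
The polynomial $\{f(v)-f(0)\}/v$ is bounded by $1+2J^2/M$ on $[M/J^2,M]$. By
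the extremal property of the Chebyshev polynomial $T_J$,
\[
|f'(0)|\le(1+2J^2/M)\,T_J\!\left(\frac{J^2+1}{J^2-1}\right)\lesssim\log n.
\]
The Hahn--Banach and Riesz theorems now give a signed measure
$\Upsilon=\Upsilon_1-\Upsilon_0$ on $[0,M]$, written in its Jordan
decomposition, such that $\int(1+v)\,d|\Upsilon|\lesssim\log n$ and
$\int f\,d\Upsilon=f'(0)$ for all polynomials of degree at most $J$. Choose
$\omega=ck/(n\log n)$, with $c$ so small that
$n\omega\int(1+v)\,d|\Upsilon|\le k/8$.

Embed $[0,1]$ by $x\mapsto(1,x,\dots,x^{k-1},0,\dots,0)$, and let $\nu$ be
uniform on $[0,1]$. Under hypothesis $i$, let $(x_r,v_r)$ be the points of a
Poisson process with intensity $n\omega\,\nu\otimes\Upsilon_i$. Give the data
the intensity
\[
n\,\nu\otimes\{Q_1+(1-i)\omega Q_0\}+\sum_rv_r\,\delta_{x_r}\otimes Q_0 .
\]
By Chebyshev's inequality, $\sum_r(1+v_r)\le k/4$ with probability tending to
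one. The polynomial $\prod_r(x-x_r)^2$ then has degree less than $k$, and it
defines a half-space that omits $y_*$ and, on the curve, exactly the points
$x_r$. Thus the normalized intensity belongs to the model, with
$\alpha_0=\alpha_*+i\xi$.

Apart from a component common to both hypotheses, the data consist of
independent clusters. Each cluster has a uniform location and independent
outcomes from $Q_0$. With $f_j(v)\equiv e^{-v}v^j/j!$, the numbers of clusters
of sizes $j\ge1$ are independent Poisson variables with means
\[
n\omega\left\{\int f_j\,d\Upsilon_i+(1-i)f_j'(0)\right\},
\]
because $f_j'(0)=\ind\{j=1\}$. The total variation distance is at most the sum
over $j$ of the absolute differences of these means. The Taylor polynomial of
degree $J$ of $f_j$ contributes nothing to the difference. The absolute values
of the coefficients of $v^r$ in the $f_j$ sum to at most $2^r/r!$. The distance
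is therefore at most
\[
k\sum_{r>J}\frac{(2M)^r}{r!}\le ne^{2eM-J}\le n^{2e-7}\to0.
\]
Since $\xi\asymp k/(n\log n)$, this proves (iii).
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.crit}]
Let $C\equiv\tau$. Let $P_*$ have parameter $\psi_*=(\gamma_*,A_*)$, with
$Y\sim(\delta_{y_*}+\nu)/2$ and label $s=\ind\{Y\ne y_*\}$, where $\nu$ and
$y_*$ will be supplied by lemma~\ref{l.hide}. The law of $(V,\delta,Z,s)$ under
$P_*$ does not depend on $n$. At $P_*$, define
\[
h\equiv\sigma^{-1}e_\alpha,\qquad\tilde l\equiv U(h),\qquad
\varsigma^2\equiv P_*\tilde l^2,\qquad
g\equiv s\{e^{l_0(\psi_*)-l_1(\psi_*)}-1\}.
\]
Here $g$ is the score for misclassification. By (\ref{info}), the
$\alpha$-component of $h$ equals $\varsigma^2$, and
$P_*[\tilde l\,U(e_\alpha)]=1$.

We first show that $\vartheta\equiv-P_*[\tilde lg]$ is positive when the
constant $a$ in $A_*$ is small. As $a\to0$, we have uniformly
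$U(e_\alpha)=s\delta+O(a)$ and $g=(e^{-\alpha_*}-1)s\delta+O(a)$. The constant
in the first inequality of (\ref{coer}) does not depend on $a\le1$. Since
$E[f^h(t)\mid s]=\varsigma^2s+h_2(t)$, that inequality gives
$\varsigma^2\gtrsim a\varsigma^4$. Hence $\varsigma=O(a^{-1/2})$, and
$\vartheta=1-e^{-\alpha_*}+O(\sqrt a)$. Fix $a$ such that $\vartheta>0$.

Fix $u>0$, and let $\psi_n$ be the point $x=u/\sqrt n$ of the submodel through
$\psi_*$ in the direction $h$. Its $\alpha$-component is
$\alpha_n=\alpha_*+u\varsigma^2/\sqrt n$. Let $Q_0$ and $Q_1$ now be the outcome
laws under $\psi_n$ with labels $0$ and $1$. Lemma~\ref{l.hide} applies with
$\pi\sim c_1/\sqrt n$, for a small $c_1>0$ that does not depend on $u$. For
$\cV_k$ we use case (a) and the prime number theorem. For $\cC_{k,p}$ we use
case (b), with $k\wedge n$ in place of $k$, if $p\ge n^4$, and case (c)
otherwise.

Each $P_F$ belongs to the model, has parameter $\psi_n$, and has the same
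covariate law as $P_*$. Its information form (\ref{info}) depends only on
$\psi_n$ and $\pi$. This form converges to that of $P_*$ uniformly on bounded
subsets of the Hilbert space, so (\ref{coer}) gives
$\varsigma_{P_F}\to\varsigma$.

We have $d\bar P/dP_*=1+n^{-1/2}(u\tilde l+c_1g)+o(n^{-1/2})$ uniformly. By
local asymptotic normality, the total variation distance between $\bar P^n$ and
$P_*^n$ tends to $2\Phi(v_u/2)-1$, where
\[
v_u^2\equiv u^2\varsigma^2-2uc_1\vartheta+c_1^2P_*g^2 .
\]
By lemma~\ref{l.hide}, the same holds with $EP_F^n$ in place of $\bar P^n$.

Put $z\equiv u\varsigma/2-c_1\vartheta/(4\varsigma)$. For large $n$, the events
$\sqrt n|\check\alpha_n-\alpha_*|<z\varsigma$ and
$\sqrt n|\check\alpha_n-\alpha_n|<z\varsigma_{P_F}$ are disjoint. The left side
of the inequality in the theorem is therefore at least $1-\Phi(v_u/2)$. As
$u\to\infty$, we have $z\to\infty$ and
$z-v_u/2\to c_1\vartheta/(4\varsigma)>0$. Consequently
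$\{1-\Phi(v_u/2)\}/\{1-\Phi(z)\}\to\infty$, and a large $u$ gives the result.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor}]
All the positive statements follow from theorem~\ref{t.up}. For an adaptive
estimator, Lindeberg's theorem shows that
$\sqrt n(\check\alpha_n-\alpha_0)/\varsigma_P$ is asymptotically standard normal
along every sequence of laws. If the condition for adaptivity in (i) or (ii)
fails, this contradicts theorem~\ref{t.crit} along a subsequence, applied to
$\cC_{k,p}$ or to $\cV_{k\wedge n}$. If $k\log(np)/\sqrt n$ is unbounded,
theorem~\ref{t.low}(ii), with $k\wedge\lfloor n^{2/3}\rfloor$ in place of $k$,
rules out the root-$n$ rate. The negative part of (iii) is
theorem~\ref{t.low}(iv).
\end{proof}

\end{document}
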